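\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mX}{{\mathcal X}}
\newcommand{\mY}{{\mathcal Y}}
\newcommand{\scl}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the best constants in the Carleson duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen and Ros\'en showed that the non-tangential maximal function and the Carleson functional define dual norms on the half space, up to unspecified constants, and in this way found the predual and the multipliers of the Kenig--Pipher space. We prove an isometric version of this duality, valid on arbitrary open sets and without any doubling assumption on the boundary measure. It uses a max-min functional over tents and sawtooth regions. For the classical Carleson functional, we find the three best constants in the dyadic duality theorem, for all exponents and dimensions, and their exact order in $p$ in the non-dyadic theorem. We also prove Carleson's inequality for tents over cubes with the constant $2^n$, which is best possible when $n$ is even.
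\end{abstract}

\maketitle

\section{Introduction}

Carleson's inequality \cite{Ca62} bounds the integral of a function $f$ against a measure $\mu$ on the half space $\R^{1+n}_+$ in terms of two functions on the boundary. In the form given by Coifman, Meyer and Stein \cite{CMS}, it reads
$$
  \iint_{\R^{1+n}_+}|f|\,d\mu\lesssim \int_{\R^n} N_*f\; C\mu\,dy ,
$$
where
$$
  N_*f(y):=\sup_{|x-y|\le at}|f(t,x)|,\qquad C\mu(y):=\sup_{Q\ni y}\frac{\mu(\widehat Q)}{|Q|}.
$$
Here $a>0$ is fixed, $Q$ runs over the axis-parallel cubes, and $\widehat Q:=(0,\ell(Q))\times Q$.

In boundary value problems with rough coefficients, $N_*$ is applied to the {\em Whitney averages} $W_qf(z):=|W(z)|^{-1/q}\|f\|_{L_q(W(z))}$, where
\begin{equation}\label{eq:W}
  W(t,x):=(t/c_0,c_0t)\times B(x,c_1t),\qquad c_0>1,\ c_1>0 .
\end{equation}
This gives the spaces $N_{p,q}$ with norm $\|N_*(W_qf)\|_p$. The space $N_{2,2}$ is that of Kenig and Pipher \cite{KP}. Answering questions from \cite{AA}, Hyt\"onen and Ros\'en \cite[Thms.~3.1 and 3.2]{HR} proved that
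\begin{equation}\label{eq:HR}
  \sup_{\|f\|_{N_{p,q}}\le 1}\iint|fg|\approx \|C(W_{q'}g)\|_{p'},\qquad 1\le p<\infty,\ 1\le q\le\infty,
\end{equation}
and that the right hand side is the norm of a predual of $N_{p,q}$ when $p,q>1$. Taking powers, they also obtained the multipliers from $N_{p,q}$ to $L_r$.

This duality has since been extended to the full scale of weighted tent spaces by Huang \cite{Hu} and Haardt \cite{Ha}; see also \cite{AHLR}. It has been carried over to domains with Ahlfors regular boundary by Mourgoglou, Poggi and Tolsa \cite{MPT}, and to boundaries of mixed dimension by Mand\^o \cite{Ma}. A version with Muckenhoupt weights is used in \cite{Ro}. These results are equivalences of norms, with a doubling measure on the boundary. We consider three questions which they leave open.

\begin{itemize}
\item What is the dual norm exactly, and is any geometric hypothesis needed? Let $\sigma$ be the boundary measure, $T(E)$ the tent over $E$, and $\Gamma(F)$ the sawtooth region over $F$. We show (Theorem~\ref{thm:exact}) that the functional
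$$
  \Phi\mu(x)=\sup_{E\ni x}\ \inf_{F\subset E}\ \frac{\mu(T(E)\cap\Gamma(F))}{\sigma(F)}
$$
satisfies
$$
  \sup_{\|Nf\|_p\le1}\int|f|\,d\mu=\|\Phi\mu\|_{p'},\qquad 1\le p\le\infty,
$$
for general measures and approach regions. From this we obtain the multipliers and a predual of $N_{p,q}$ isometrically (Theorem~\ref{thm:KP}), on every open set and for every Radon measure whose support is the boundary.

\item What are the best constants if one keeps the functional $C$? The dyadic duality theorem \cite[Thm.~2.2]{HR} consists of three inequalities. We show (Theorem~\ref{thm:dyadic}) that their best constants are
$$
  \Big(\frac{2^{np'}-2^n}{2^{np'}-1}\Big)^{1/p'},\qquad p\qquad\text{and}\qquad p .
$$
It follows (Theorem~\ref{thm:order}) that the right hand side of \eqref{eq:HR} is comparable to $p$ times the left hand side, uniformly in $p$ and $q$.

\item What is the best constant in Carleson's inequality itself? For tents over cubes, the aperture scales out and the constant depends only on $n$. The Vitali covering lemma gives $3^n$. We prove the bound $2^n$ (Theorem~\ref{thm:2n}) and show that it is best possible for all even $n$. For odd $n\ge3$ we determine the constant only up to the factor $e^{-1/n}$.
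\end{itemize}

Section~\ref{sec:model} treats a general measure space and then the dyadic cubes. Section~\ref{sec:nondyadic} contains the non-dyadic results. The construction of $\Phi$ adapts an idea from combinatorial optimization, and one of the dyadic constants has appeared before in a different problem. We discuss these connections in Remark~\ref{rem:earlier}.

\section{A measure space model}\label{sec:model}

Let $(X,\sigma)$ be a $\sigma$-finite measure space, $Y$ a measurable space, and $\Gamma\subset X\times Y$ a product measurable set. The sections of $\Gamma$ are the {\em cones} $\{y:(x,y)\in\Gamma\}$ and the {\em shadows} $S(y):=\{x:(x,y)\in\Gamma\}$. For measurable $E,F\subset X$, define the tent and the sawtooth region
$$
  T(E):=\{y:\sigma(S(y)\setminus E)=0\},\qquad \Gamma(F):=\{y:\sigma(S(y)\cap F)>0\}.
$$
Both are measurable by Tonelli's theorem. We assume only that all shadows have positive measure, and that $Y=\bigcup_k T(X_k)$ for some sets $X_1\subset X_2\subset\ldots$ of finite measure.

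Sets and functions on $X$ are taken modulo null sets, and the supremum of a family of functions on $X$ means its least a.e.\ upper bound. We write $\|\cdot\|_p$ for the norm in $L_p(\sigma)$. For a measurable function $f$ on $Y$, set
$$
  Nf:=\sup_{y\in Y}|f(y)|\,1_{S(y)}.
$$
This is the pointwise supremum over cones if $Y$ is countable, or if the shadows are open in a separable metric space.

\begin{defn}
Let $\mu$ be a $\sigma$-finite measure on $Y$ and let $\lambda>0$. A set $E\subset X$ of finite measure is {\em $\lambda$-heavy} if
$$
  \mu(T(E)\cap\Gamma(F))\ge\lambda\sigma(F)\qquad\text{for all measurable }F\subset E.
$$
We let $\Phi\mu$ be the supremum of the functions $\lambda1_E$, over all $\lambda>0$ and all $\lambda$-heavy sets $E$.
\end{defn}

Note that $\Phi\mu$ increases with $\mu$.

\begin{thm}\label{thm:exact}
For every $\sigma$-finite measure $\mu$ on $Y$ and every measurable $E\subset X$, we have
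\begin{equation}\label{eq:tent}
  \mu(T(E))\le\int_E\Phi\mu\,d\sigma .
\end{equation}
Moreover,
\begin{equation}\label{eq:exact}
  \sup_{\|Nf\|_p\le1}\int_Y|f|\,d\mu=
  \begin{cases}
    \|\Phi\mu\|_{p'}, & 1\le p\le\infty,\\[1mm]
    \displaystyle\sup_{0<\sigma(E)<\infty}\frac{\mu(T(E))}{\sigma(E)^{1/p}}, & 0<p\le1.
  \end{cases}
\end{equation}
\end{thm}

A typical application is to a Whitney decomposition of an open set. More generally, let $Y$ be countable, and let $W_y$, $y\in Y$, be disjoint sets of finite positive measure in $\R^{1+n}$. For functions on their union, put
$$
  N_{L_q}f:=\sup_y |W_y|^{-1/q}\|f\|_{L_q(W_y)}1_{S(y)} .
$$
We identify non-negative sequences with measures on $Y$.

\begin{cor}
Let $0<r<\infty$, $r\le q\le\infty$ and $1/q+1/\tilde q=1/r$. Suppose that the numbers $b_y:=|W_y|^{1-r/\tilde q}\|g\|^r_{L_{\tilde q}(W_y)}$ are finite. Then
$$
  \sup_{\|N_{L_q}f\|_p\le1}\|fg\|_{L_r}^r=
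  \begin{cases}
    \|\Phi b\|_{(p/r)'}, & r\le p\le\infty,\\
    \sup_{0<\sigma(E)<\infty} b(T(E))/\sigma(E)^{r/p}, & 0<p\le r.
  \end{cases}
$$
\end{cor}

\begin{proof}
If $|W_y|^{-1/q}\|f\|_{L_q(W_y)}=c_y$ is prescribed, then the supremum of $\int_{W_y}|fg|^r$ is $c_y^rb_y$. Apply \eqref{eq:exact}, with exponent $p/r$, to the sequences $(c_y^r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(i) Call $\mu$ {\em bounded} if it is finite and carried by $T(X_0)$ for some $X_0$ of finite measure. We first describe $\Phi\mu$ for bounded $\mu$. All heavy sets $E$ then lie in $X_0$, as is seen by taking $F=E\setminus X_0$. We therefore consider only subsets of $X_0$.

Let $v(E):=\mu(T(E))$. The map $T$ is increasing, commutes with countable intersections, and sends null sets to the empty set. Hence $v$ is increasing, is continuous along decreasing sequences, vanishes on null sets, and satisfies
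\begin{equation}\label{eq:super}
  v(E\cup E')+v(E\cap E')\ge v(E)+v(E').
\end{equation}
Also, $v(E)-v(E\setminus F)=\mu(T(E)\cap\Gamma(F))$ for $F\subset E$. Define
$$
  U(\lambda):=\sup_E\big(v(E)-\lambda\sigma(E)\big),\qquad\lambda\ge0 .
$$

Fix $\lambda>0$ and let $d(E):=U(\lambda)-v(E)+\lambda\sigma(E)\ge0$. By \eqref{eq:super}, $d(E\cup E')\le d(E)+d(E')$. Since $v$ is increasing and $\sigma$ is continuous, this extends to $d(\bigcup_jA_j)\le\sum_jd(A_j)$. Choosing $d(A_j)\le2^{-j}$, we get $d(\bigcap_m\bigcup_{j\ge m}A_j)=0$. Thus maximizers exist. They are closed under countable unions, so there is a largest one, $E_\lambda$.

The inequalities $d(E_\lambda\setminus F)\ge0$ say that $E_\lambda$ is $\lambda$-heavy. If $H$ is any $\lambda$-heavy set, then \eqref{eq:super} gives
$$
  v(E_\lambda\cup H)-v(E_\lambda)\ge v(H)-v(H\cap E_\lambda)\ge\lambda\sigma(H\setminus E_\lambda).
$$
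So $E_\lambda\cup H$ is a maximizer, and $H\subset E_\lambda$. Hence $E_\lambda$ is the largest $\lambda$-heavy set. In particular it decreases with $\lambda$, and
$$
  \{\Phi\mu>\lambda\}\subset E_\lambda\subset\{\Phi\mu\ge\lambda\}.
$$
These three sets agree for all but countably many $\lambda$.

For $0<\lambda<\lambda'$, testing with $E_\lambda$ and $E_{\lambda'}$ gives
$$
  (\lambda'-\lambda)\sigma(E_{\lambda'})\le U(\lambda)-U(\lambda')\le(\lambda'-\lambda)\sigma(E_\lambda).
$$
Since $\lambda\sigma(E_\lambda)\le\mu(Y)$, we have $0\le U(\lambda)\le v(E_\lambda)\to0$ as $\lambda\to\infty$. Therefore $U(\lambda)=\int_\lambda^\infty\sigma(E_t)\,dt$. As $U$ is continuous and $U(0)=\mu(Y)$, we conclude that
\begin{equation}\label{eq:levels}
  U(\lambda)=\int(\Phi\mu-\lambda)_+d\sigma,\qquad
  v(E_\lambda)=\int_{E_\lambda}\Phi\mu\,d\sigma,\qquad
  \mu(Y)=\int\Phi\mu\,d\sigma .
\end{equation}

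(ii) Next we prove \eqref{eq:tent} and the first case of \eqref{eq:exact} for bounded $\mu$. Let $\nu:=\mu|_{T(E)}$. Then $\Phi\nu$ vanishes off $E$ and $\Phi\nu\le\Phi\mu$. So the last identity in \eqref{eq:levels}, applied to $\nu$, gives \eqref{eq:tent}. Since $\{|f|>\lambda\}\subset T(\{Nf>\lambda\})$, it follows that
$$
  \int|f|\,d\mu\le\int_0^\infty\int_{\{Nf>\lambda\}}\Phi\mu\,d\sigma\,d\lambda=\int Nf\,\Phi\mu\,d\sigma\le\|Nf\|_p\|\Phi\mu\|_{p'}.
$$

For the converse when $p=\infty$, take $f=1$. When $p=1$, take $f=1_{T(E_\lambda)}$ with $\lambda<\|\Phi\mu\|_\infty$. When $1<p<\infty$, let $L>0$, set $h:=\min(\Phi\mu,L)^{p'-1}$, and let $f(y)$ be the essential infimum of $h$ over $S(y)$. Then $Nf\le h$ and $\{f\ge t\}=T(\{h\ge t\})$. For a.e.\ $t>0$, the set $\{h\ge t\}$ is empty or one of the sets $E_\lambda$. By \eqref{eq:levels},
$$
  \int f\,d\mu=\int h\,\Phi\mu\,d\sigma\ge\|h\|_p\,\|\min(\Phi\mu,L)\|_{p'}.
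$$
Now let $L\to\infty$.

(iii) For general $\mu$, take bounded measures $\mu_k:=\mu|_{Y_k}$, where $Y_k\subset T(X_k)$ increase to $Y$. By monotone convergence, the results of (ii) extend to $\mu$ once we know that $\Phi\mu_k\uparrow\Phi\mu$.

Let $H$ be $\lambda$-heavy for $\mu$, and let $0<\lambda'<\lambda$. Let $G_k\subset H$ be the largest $\lambda'$-heavy set for $\mu_k|_{T(H)}$. The sets $F_k:=H\setminus G_k$ decrease to a set $F$. Comparing the maximizer $G_k$ with $H$, we get
$$
  \mu_k(T(H)\cap\Gamma(F))\le\mu_k(T(H)\cap\Gamma(F_k))\le\lambda'\sigma(F_k).
$$
In the limit, $\lambda\sigma(F)\le\lambda'\sigma(F)$, so $F$ is a null set. Since $\Phi\mu_k\ge\lambda'$ on $G_k$, we have $\lim_k\Phi\mu_k\ge\lambda'$ on $H$. This proves the claim.

(iv) Finally let $0<p\le1$, and let $K$ be the second supremum in \eqref{eq:exact}. The reverse Minkowski inequality gives
$$
  \int|f|\,d\mu\le K\int_0^\infty\|1_{\{Nf>\lambda\}}\|_p\,d\lambda\le K\|Nf\|_p .
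$$
The functions $f=1_{T(E)}$, for which $Nf\le1_E$, show that $K$ cannot be lowered.
\end{proof}

We shall use two standard facts about a Banach function space $Z$ containing an a.e.\ positive function, and its associate norm $\|g\|_{Z'}:=\sup_{\|f\|_Z\le1}\int|fg|$; see \cite[Ch.~15]{Za}. If $Z$ has the Fatou property, that is, $0\le f_j\uparrow f$ implies $\|f_j\|_Z\uparrow\|f\|_Z$, then $Z''=Z$ isometrically. This is the Lorentz--Luxemburg theorem. If $Z$ is order continuous, that is, $Z\ni f_j\downarrow0$ implies $\|f_j\|_Z\to0$, then $Z^*=Z'$ isometrically.

Now let $X=\R^n$ with Lebesgue measure, let $Y=\mD$ be the set of dyadic cubes, and let $S(Q)=Q$. For $b_Q\ge0$, define
$$
  C_\mD b(x):=\sup_{x\in Q\in\mD}\frac1{|Q|}\sum_{R\subset Q}b_R .
$$
Set $\kappa_1:=1$ and
$$
  \kappa_p:=\Big(\frac{2^{np'}-1}{2^{np'}-2^n}\Big)^{1/p'},\qquad 1<p<\infty .
$$
For the vector-valued version, let $\mX_Q,\mY_Q$ be non-zero real Banach spaces, with a pairing under which each norms the other isometrically. For $f_Q\in\mX_Q$ and $g_Q\in\mY_Q$, write $Nf$ and $C_\mD g$ for the functionals of the sequences of norms.

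\begin{thm}\label{thm:dyadic}
Let $1\le p<\infty$. Then
\begin{equation}\label{eq:dyadic}
  \kappa_p\|\Phi b\|_{p'}\le\|C_\mD b\|_{p'}\le p\,\|\Phi b\|_{p'} .
\end{equation}
Consequently,
\begin{gather*}
  \sum_Q|\scl{f_Q}{g_Q}|\le\kappa_p^{-1}\|Nf\|_p\|C_\mD g\|_{p'},\\
  \|Nf\|_p\le p\sup_{\|C_\mD g\|_{p'}\le1}\sum_Q\scl{f_Q}{g_Q},\qquad
  \|C_\mD g\|_{p'}\le p\sup_{\|Nf\|_p\le1}\sum_Q\scl{f_Q}{g_Q}.
\end{gather*}
Each of these constants is best possible, for every $n$ and $p$.
\end{thm}

\begin{proof}
(i) The three vector-valued inequalities reduce to the case of non-negative scalar sequences. By \eqref{eq:exact}, the first and the third are the two halves of \eqref{eq:dyadic}. The second and the third are associate to each other, so they have the same best constant by the Lorentz--Luxemburg theorem. It remains to prove \eqref{eq:dyadic} and its sharpness.

(ii) By \eqref{eq:tent}, $C_\mD b\le M_\mD(\Phi b)$, where $M_\mD$ is the dyadic maximal operator. The norm of $M_\mD$ on $L_{p'}(\R^n)$ is exactly $p$; see for example \cite{Me}. This gives the upper bound.

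Conversely, given $0\le\phi\in L_{p'}$, let $b_Q:=\int_Q\phi$ if $\ell(Q)=2^{-j}$, and $b_Q:=0$ otherwise. Then $\sum_Q|f_Q|b_Q\le\int Nf\,\phi$, so $\|\Phi b\|_{p'}\le\|\phi\|_{p'}$. Also $C_\mD b\uparrow M_\mD\phi$ as $j\to\infty$. Hence $p$ cannot be lowered.

(iii) For the lower bound, we may assume that $b$ is finitely non-zero, by step (iii) of the previous proof. We may also assume $p>1$, since the case $p=1$ then follows in the limit. Write $D:=2^n$ and $s:=p'$, and let
$$
  U(\lambda)=\int(\Phi b-\lambda)_+,\qquad V(\lambda):=\int(C_\mD b-\lambda)_+ .
$$
We claim that
\begin{equation}\label{eq:UV}
  V(\lambda)-V(D\lambda)\ge U(\lambda)-D^{-1}U(D\lambda),\qquad\lambda>0.
\end{equation}
Multiplying by $s(s-1)\lambda^{s-2}$ and integrating, we obtain
$$
  (1-D^{1-s})\|C_\mD b\|_s^s\ge(1-D^{-s})\|\Phi b\|_s^s,
$$
which is the stated estimate.

By homogeneity, it suffices to prove \eqref{eq:UV} for $\lambda=1$. Let $E_1$ be the maximizer for $U(1)$. Let $R$ run over the maximal cubes among those $Q\subset E_1$ with $b_Q>0$, and define
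$$
  \alpha_R:=\frac1{|R|}\sum_{Q\subset R}b_Q,\qquad h:=\sum_R\alpha_R1_R .
$$
Then $M_\mD h\le C_\mD b$ and $U(1)\le\sum_R|R|(\alpha_R-1)$. Testing with the union of the cubes $R$ for which $\alpha_R>D$, we get $U(D)\ge\sum_R|R|(\alpha_R-D)_+$. With $\tau(x):=\min(D,\max(1,x))$, we have $x-1-(x-D)_+/D\le(1-1/\tau(x))x$ for $x\ge0$. Lemma~\ref{lem:bellman} below now gives
$$
  U(1)-\frac{U(D)}D\le\int\Big(1-\frac1{\tau(h)}\Big)h\le\int(\tau(C_\mD b)-1)=V(1)-V(D).
$$

(iv) Let $b$ be supported on one cube $Q$, with $b_Q=|Q|=1$. Then $\|\Phi b\|_s=1$ and
$$
  \|C_\mD b\|_s^s=1+\sum_{k\ge1}(D^k-D^{k-1})D^{-ks}=\frac{D^s-1}{D^s-D}.
$$
So the lower bound is attained. The same sequence gives equality for $p=1$.
\end{proof}

\begin{lem}\label{lem:bellman}
Let $h$ be a finite non-negative combination of indicators of dyadic cubes. With $\tau$ as above,
$$
  \int(\tau(M_\mD h)-1)\ge\int\Big(1-\frac1{\tau(h)}\Big)h .
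$$
\end{lem}

\begin{proof}
Let $h_Q$ be the average of $h$ over $Q$, let $L_Q:=\tau(\sup_{P\supset Q}h_P)$, and let $B(x,L):=(L-1)(1-x/L)$. For a child $Q'$ of $Q$, write $x=h_{Q'}$, $L=L_Q$ and $L'=L_{Q'}\ge L$. Then
$$
  B(x,L')-B(x,L)=(L'-L)\Big(1-\frac x{LL'}\Big)\ge0 .
$$
Indeed, if $L'>L$, then $L<D$, so that $h_Q\le L$ and $x\le DL$. In this case $L'=\min(x,D)$, and therefore $x\le LL'$.

Since $B$ is affine in $x$, the sum of $|Q|B(h_Q,L_Q)$ over a generation does not decrease when we pass to the next finer generation. On coarse generations, $L_Q=1$ and the sum vanishes. On fine generations, the sum equals $\int B(h,L)$ with $L=\tau(M_\mD h)$. Thus $\int(L-1)\ge\int(1-1/L)h$, and it remains to note that $L\ge\tau(h)$.
\end{proof}

\section{The non-dyadic dualities}\label{sec:nondyadic}

Let $\emptyset\ne\Omega\subsetneq\R^{1+n}$ be open, let $\delta(z):=\operatorname{dist}(z,\partial\Omega)$, and let $\sigma$ be a Radon measure with support $\partial\Omega$. Fix $\alpha>1$ and $0<c<1$. We use the Whitney regions $W(z):=B(z,c\delta(z))$; on the half space we also allow those in \eqref{eq:W}. Define
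$$
  N_*F(\xi):=\sup_{|z-\xi|\le\alpha\delta(z)}|F(z)|,\qquad \|f\|_{N_{p,q}}:=\|N_*(W_qf)\|_{L_p(\sigma)} ,
$$
where the supremum is over $z\in\Omega$ and $\sup\emptyset=0$. For the half space with Lebesgue measure and $\alpha=\sqrt{1+a^2}$, this is the norm from the introduction. The function $W_qf$ is lower semicontinuous. For $1\le p,q\le\infty$, $N_{p,q}$ is a Banach function space with the Fatou property, and it contains the bounded functions of compact support.

For $\beta>1$, let $N_\beta$ and $\Phi_\beta$ be the functionals of Section~\ref{sec:model} for the open shadows $\partial\Omega\cap B(z,\beta\delta(z))$. For a Radon measure $\nu\ge0$ on $\Omega$, put
$$
  [\nu]_{p'}:=\sup_{\beta>\alpha}\|\Phi_\beta\nu\|_{p'} .
$$
The supremum accounts for the fact that the cones of $N_*$ are closed.

Let $q<\infty$. By {\em atoms} we mean a jointly measurable family of functions $a_z\ge0$, $z\in\Omega$, such that $a_z$ vanishes off $W(z)$ and $\|a_z\|_{L_{q'}}\le|W(z)|^{-1/q}$. Define
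$$
  \|g\|_{\mC_{p',q'}}:=\inf\Big\{[\nu]_{p'}\,:\,|g|\le\int_\Omega a_z\,d\nu(z)\ \text{ a.e., for some atoms }a_z\Big\}.
$$
For $q=\infty$ no infimum is needed. We let $\|g\|_{\mC_{p',1}}:=\|\Phi(|g|\,dz)\|_{p'}$, where $\Phi$ is formed with the enlarged cones $\Gamma^*(\xi):=\bigcup_{|z-\xi|\le\alpha\delta(z)}W(z)$.

\begin{thm}\label{thm:KP}
Let $1\le p,q\le\infty$. Then
$$
  \sup_{\|f\|_{N_{p,q}}\le1}\int_\Omega|fg|=\|g\|_{\mC_{p',q'}},\qquad
  \sup_{\|g\|_{\mC_{p',q'}}\le1}\int_\Omega|fg|=\|f\|_{N_{p,q}},
$$
and the infimum defining $\|g\|_{\mC_{p',q'}}$ is attained when it is finite. If $p,q>1$, then $N_{p,q}=(\mC_{p',q'})^*$ isometrically.
\end{thm}

Replacing $f,g$ by $|f|^r,|g|^r$, we find that the norm of $g$ as a multiplier from $N_{p,q}$ to $L_r(\Omega)$ equals
$$
  \big\||g|^r\big\|^{1/r}_{\mC_{(p/r)',(q/r)'}},\qquad 0<r<\infty,\quad r\le p,q\le\infty .
$$
For example, the squared norm of $g$ as a multiplier from $N_{2,2}$ to $L_2$ is the least Carleson constant $[\nu]_\infty$ of a measure $\nu$ with $|g|^2\le\int|W(z)|^{-1}1_{W(z)}\,d\nu(z)$.

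The next result recovers \eqref{eq:HR}, with the sharp dependence on the exponents. Functions on the half space are identified with measures in the usual way.

\begin{thm}\label{thm:order}
Let $\Omega=\R^{1+n}_+$, with Lebesgue measure on $\R^n$ and the Whitney regions \eqref{eq:W}. For $1\le p,q\le\infty$ and $g\in L_{q'}^{\rm loc}$,
$$
  \|g\|_{\mC_{p',q'}}\approx\|\Phi_\alpha(W_{q'}g)\|_{p'} .
$$
If $p<\infty$, then also
$$
  \|g\|_{\mC_{p',q'}}\approx\frac1p\,\|C(W_{q'}g)\|_{p'} .
$$
The implicit constants depend only on $n,a,c_0,c_1$.
\end{thm}

For the last theorem, let $Y=\R^{1+n}_+$, and let $S(t,x)$ be the open axis-parallel cube with centre $x$ and sidelength $t$. Let $N$, $T$ and $\Phi$ refer to these shadows and to Lebesgue measure, and put
$$
  C_T\mu(x):=\sup_{Q\ni x}\frac{\mu(T(Q))}{|Q|}.
$$
Let $M$ be the uncentred Hardy--Littlewood maximal operator over axis-parallel cubes.

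\begin{thm}\label{thm:2n}
For every Radon measure $\mu\ge0$ and every Borel function $f$ on $\R^{1+n}_+$,
\begin{equation}\label{eq:2n}
  \iint_{\R^{1+n}_+}|f|\,d\mu\le2^n\int_{\R^n}Nf\;C_T\mu\,dx .
\end{equation}
The best constant $K_n$ in Carleson's inequality $\iint|f|\,d\mu\le K_n\|Nf\|_1\|C_T\mu\|_\infty$ satisfies
$$
  K_n=2^n\quad(n\text{ even}),\qquad e^{-1/n}2^n\le K_n\le2^n\quad(n\text{ odd}).
$$
For $1\le p<\infty$, we have
$$
  2^{-n}\|\Phi\mu\|_{p'}\le\|C_T\mu\|_{p'}\le\|M\|_{L_{p'}\to L_{p'}}\|\Phi\mu\|_{p'},
$$
and the constant on the right is best possible for all $n$ and $p$.
\end{thm}

For $n=1$, the norm of $M$ was computed in \cite{GM}. Also $K_1=1$, since the tent over an open subset of $\R$ is the union of the tents over its components, provided these are first merged across null sets. For odd $n\ge3$, the proof below gives $K_n\ge n^n/(k^k(k+1)^{k+1})$, where $n=2k+1$. We do not know whether equality holds. Nor have we found the best constant on the left in the last display when $p>1$.

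\begin{rem}[Relation to earlier work]\label{rem:earlier}
For countable $Y$, the case $p=1$ of the second formula in \eqref{eq:exact} is the dual formulation of the Carleson condition in H\"anninen \cite[Prop.~1.4]{Han}, which builds on the dyadic results of Verbitsky \cite{Ve}. That one cannot in general test on shadows alone is shown by Carleson's counterexample \cite{Ca74}. Honig and Lorist \cite{HL} used submodularity to compute Carleson constants.

For finite sets, the chain $E_\lambda$ is the decomposition behind Fujishige's lexicographically optimal base \cite{Fu}. A density decomposition for measurable bipartite relations was recently developed by Chan \cite{Ch}. We make no claim of novelty for this decomposition, only for its use in the Carleson duality. In the dyadic tent space scale, Frazier and Jawerth \cite{FJ} gave a single functional which describes the norms for all $p$ up to constants. The probabilistic counterpart of the duality is in \cite[Ch.~VII]{DM}.

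The number $\kappa_p$ is the sharp constant in the lower bound $\|M_\mD\phi\|_{p'}\ge\kappa_p\|\phi\|_{p'}$, going back to Melas, Nikolidakis and Stavropoulos \cite{MNS}. That bound is the limiting case of \eqref{eq:dyadic} in which $b$ is carried by one fine generation. It does not directly give \eqref{eq:dyadic}, because the estimate $C_\mD b\le M_\mD(\Phi b)$ points the other way. The Hahn--Banach argument for Theorem~\ref{thm:KP} is of the kind used in Pietsch's domination theorem.
\end{rem}

The proofs need two lemmata. The first handles the closed cones, and the second is the covering lemma behind \eqref{eq:2n}.

\begin{lem}\label{lem:closed}
Let $1\le p\le\infty$ and $K<\infty$. Then $[\nu]_{p'}\le K$ if and only if $\int F\,d\nu\le K\|N_*F\|_p$ for all $0\le F\in C_c(\Omega)$. In that case, the inequality holds for all lower semicontinuous $F\ge0$.
\end{lem}

\begin{proof}
For $0\le F\in C_c(\Omega)$, compactness gives $N_\beta F\downarrow N_*F$ as $\beta\downarrow\alpha$. The norms converge as well, by dominated convergence if $p<\infty$, and because they all equal $\max F$ if $p=\infty$. So \eqref{eq:exact} proves the ``only if'' part. The last statement follows by monotone convergence.

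Conversely, let $F\ge0$ be bounded and upper semicontinuous, with compact support. Take $F_j\in C_c(\Omega)$ with $F_j\downarrow F$. By compactness, $N_*F_j\downarrow N_*F$ and $\max F_j\downarrow\max F$. Hence
$$
  \int F\,d\nu\le K\|N_*F\|_p\le K\|N_\beta F\|_p,\qquad\beta>\alpha .
$$
By inner regularity of $\nu$, the bound $\int F\,d\nu\le K\|N_\beta F\|_p$ extends to all Borel $F\ge0$. Now \eqref{eq:exact} gives $\|\Phi_\beta\nu\|_{p'}\le K$.
\end{proof}

\begin{lem}\label{lem:cover}
Let $\mathcal Q$ be a finite family of closed axis-parallel cubes, with union $G$. For $y\in G$, let $\ell(y)$ be the largest sidelength of a cube in $\mathcal Q$ containing $y$. Let $R_y$ be the closed cube with centre $y$ and sidelength $2\ell(y)$. Then
$$
  \int_{\{y\in G\,:\,Q\subset R_y\}}\frac{dy}{\ell(y)^n}\ge1\qquad\text{for every }Q\in\mathcal Q .
$$
\end{lem}

\begin{proof}
(i) We may assume that $Q=[0,1]^n$. For $s\ge1$, let $I_s:=[1-s,s]$. If $\ell(y)=s\ge1$, then $Q\subset R_y$ exactly when $y\in I_s^n$. Define the random finite set
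$$
  Z_s:=(x+s\Z)\cap I_s,\qquad x\text{ uniformly distributed in }(0,s).
$$
For $A\subset\R^n$, let $P_s(A)$ be the probability that the product of $n$ independent copies of $Z_s$ meets $A$. The expected number of points of this product in a set $A'$ is $s^{-n}|A'\cap I_s^n|$. Therefore
\begin{equation}\label{eq:subadd}
  P_s(A\cup A')\le P_s(A)+s^{-n}|A'\cap I_s^n| .
\end{equation}

(ii) We claim that if $1\le s<t$ and $A$ is a finite union of closed cubes of sidelength at least $t$, then
\begin{equation}\label{eq:mono}
  P_s(A)\le P_t(A).
\end{equation}
Replace $Z_s$ by $Z_t$ in one coordinate at a time, and condition on the other coordinates. These determine finitely many parallel lines. The union of the sections of $A$ along these lines is a finite union $B\subset\R$ of closed intervals of length at least $t$. So it suffices to show that $Z_t$ meets $B$ with at least the probability that $Z_s$ does.

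This is clear if $B\cap I_s=\emptyset$. It is also clear if a component of $B$ lies in $I_t$, for then $Z_t$ always meets $B$. In the remaining case, each component of $B$ which meets $I_t$ contains an endpoint of $I_t$. Hence $J_t:=I_t\setminus B$ and $J_s:=I_s\setminus B$ are intervals, possibly empty. Some component meets $I_s$, and it therefore covers one of the two intervals of $I_t\setminus I_s$. Thus
$$
  |J_t|-t\le|J_s|-s .
$$
Now $Z_s=\{x\}$ if $0<x<1$, and $Z_s=\{x-s,x\}$ if $1<x<s$. It follows that
$$
  s\,\mathbf P(Z_s\subset J_s)=|[0,1]\setminus B|+(|J_s|-s)_+ ,
$$
and likewise for $t$. So $t\,\mathbf P(Z_t\subset J_t)\le s\,\mathbf P(Z_s\subset J_s)$, which proves \eqref{eq:mono}.

(iii) Let $1=s_0<\ldots<s_m$ be the sidelengths in $\mathcal Q$ which are at least $1$. Let $A_j:=\{y\in G:\ell(y)\ge s_j\}$, which is the union of the cubes in $\mathcal Q$ of sidelength at least $s_j$. By \eqref{eq:subadd} and \eqref{eq:mono},
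$$
  P_{s_j}(A_j)\le P_{s_{j+1}}(A_{j+1})+s_j^{-n}\,|\{\ell=s_j\}\cap I_{s_j}^n| ,
$$
where the first term on the right is absent for $j=m$. Since $Q\subset A_0$, we have $P_1(A_0)=1$. Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KP}]
(i) Let $K$ be the norm of $g$ in the associate space of $N_{p,q}$, and assume first that $q<\infty$. If $|g|\le\int a_z\,d\nu$, then H\"older's inequality and Lemma~\ref{lem:closed} give
$$
  \int|fg|\le\int W_qf\,d\nu\le[\nu]_{p'}\|f\|_{N_{p,q}} .
$$
Hence $K\le\|g\|_{\mC_{p',q'}}$.

(ii) Conversely, let $K<\infty$. If $f$ is bounded with compact support, then $W_qf\in C_c(\Omega)$. For real $F\in C_c(\Omega)$, define
$$
  P(F):=\inf_f\Big(K\|N_*((F+W_qf)_+)\|_p-\int f|g|\Big),
$$
where the infimum is over all such $f\ge0$. Since $W_qf\le(F+W_qf)_++|F|$, we have $P(F)\ge-K\|N_*F\|_p$. Since $W_q$ is sublinear, so is $P$. By the Hahn--Banach theorem, there is a linear functional $\Lambda\le P$.

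Taking $f=0$ shows that $\Lambda F\le K\|N_*(F_+)\|_p$. Thus $\Lambda$ is positive, and so given by a Radon measure $\nu$. By Lemma~\ref{lem:closed}, $[\nu]_{p'}\le K$. Taking $F=-W_qf$ shows that
$$
  \int f|g|\le\int W_qf\,d\nu .
$$
The right hand side is the norm in $L_1(\nu;L_q(\Omega))$ of the function
$$
  (z,y)\mapsto|W(z)|^{-1/q}1_{W(z)}(y)f(y).
$$
The dual of this mixed norm space consists of the jointly measurable functions in $L_\infty(\nu;L_{q'}(\Omega))$; see \cite{BP}. A second application of the Hahn--Banach theorem gives $u(z,y)$, with $\|u(z,\cdot)\|_{L_{q'}}\le1$, such that
$$
  |g(y)|=\int|W(z)|^{-1/q}1_{W(z)}(y)u(z,y)\,d\nu(z)\qquad\text{a.e.}
$$
The absolute values of the integrands are atoms. Hence $\|g\|_{\mC_{p',q'}}=K$, and the infimum is attained.

(iii) Let $q=\infty$. The relation $\Gamma^*$ is $\sigma$-compact, and its shadows are bounded and have positive measure, so Section~\ref{sec:model} applies. Let $N$ be the corresponding maximal function. The function $h:=N_*(W_\infty f)$ is the essential supremum of $|f|$ over $\Gamma^*(\xi)$. By Fubini's theorem, $h\le Nf$ a.e., and $Nf\le h$ once $f$ has been set to zero on a suitable null set. So \eqref{eq:exact}, with $d\mu=|g|\,dz$, gives $K=\|g\|_{\mC_{p',1}}$.

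(iv) We have shown that $\mC_{p',q'}=(N_{p,q})'$ isometrically. The second identity now follows from the Lorentz--Luxemburg theorem. For the last statement, it suffices to show that $\mC_{p',q'}$ is order continuous when $\rho:=\min(p,q)>1$. For $f_1,f_2\ge0$, we have
$$
  \|\max(f_1,f_2)\|_{N_{p,q}}\le\big(\|f_1\|_{N_{p,q}}^\rho+\|f_2\|_{N_{p,q}}^\rho\big)^{1/\rho},
$$
with the usual modification if $\rho=\infty$. Testing $g_1+g_2$ against such maxima gives
$$
  \|g_1+g_2\|^{\rho'}\ge\|g_1\|^{\rho'}+\|g_2\|^{\rho'},\qquad 0\le g_1,g_2\in\mC_{p',q'} .
$$
If $g\ge g_j\downarrow0$ in $\mC_{p',q'}$, then $\|g_j\|^{\rho'}\le\|g\|^{\rho'}-\|g-g_j\|^{\rho'}$. This tends to zero, since an associate space has the Fatou property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $d\mu:=W_{q'}g\,dz$. For fixed $\beta>1$, we have $|\{N_\beta F>\lambda\}|\lesssim|\{N_\alpha F>\lambda\}|$ for all $\lambda>0$, by \cite[Lem.~1]{FS}. Thus $\|N_\beta F\|_p\lesssim\|N_\alpha F\|_p$, uniformly in $1\le p\le\infty$.

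(i) By translation and dilation invariance, $\int|W(z)|^{-1}1_{W(z)}(y)\,dz$ is a positive constant independent of $y$. Hence
$$
  \int|fg|\approx\int W_1(fg)\,dz\le\int W_qf\,d\mu\le\|f\|_{N_{p,q}}\|\Phi_\alpha\mu\|_{p'} .
$$

For the converse, choose jointly measurable $u_z\ge0$, vanishing off $W(z)$, with
$$
  W_qu_z(z)\le1,\qquad W_1(u_zg)(z)\ge\tfrac12W_{q'}g(z).
$$
Explicitly, take the normalization of $|g|^{q'-1}1_{W(z)}$ if $q'<\infty$, and that of the indicator of $W(z)\cap\{|g|>\frac12W_\infty g(z)\}$ if $q'=\infty$. Given $F\ge0$, let
$$
  f:=\int F(z)|W(z)|^{-1}u_z\,dz .
$$
Then $\int f|g|\ge\frac12\int F\,d\mu$. By Minkowski's inequality,
$$
  W_qf(\zeta)\lesssim\sup\{F(z):W(z)\cap W(\zeta)\ne\emptyset\}.
$$
So $N_*(W_qf)\lesssim N_\beta F$ for some $\beta=\beta(a,c_0,c_1)$. Now Theorem~\ref{thm:KP} and \eqref{eq:exact} give $\|\Phi_\alpha\mu\|_{p'}\lesssim\|g\|_{\mC_{p',q'}}$.

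(ii) Let $p<\infty$. The box $\widehat Q$ lies in the tent over $(1+2a)Q$, so \eqref{eq:tent} gives $C\mu\lesssim M(\Phi_\alpha\mu)$. Since $\|M\|_{L_{p'}\to L_{p'}}\lesssim p$, we obtain $\|C\mu\|_{p'}\lesssim p\|\Phi_\alpha\mu\|_{p'}$.

Conversely, for $Q\in\mD$ let $W_Q:=(\ell(Q)/2,\ell(Q))\times Q$ and $b_Q:=\mu(W_Q)$. Then $C_\mD b\le C\mu$. For $F\ge0$, Theorem~\ref{thm:dyadic} gives
$$
  \int F\,d\mu\le\sum_Qb_Q\sup_{W_Q}F\le\kappa_p^{-1}\|C\mu\|_{p'}\|N_\beta F\|_p,
$$
with $\beta=\beta(n)$. Hence $\|\Phi_\alpha\mu\|_{p'}\lesssim\kappa_p^{-1}\|C\mu\|_{p'}$. Finally $\kappa_p\gtrsim p$, because $\kappa_p\ge1$ and $\kappa_p/p\to(1-2^{-n})/(n\log2)$ as $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2n}]
(i) Let $A\subset\R^{1+n}_+$ be compact, and let $O:=\bigcup_{z\in A}S(z)$. We claim that
\begin{equation}\label{eq:compact}
  \mu(A)\le2^n\int_OC_T\mu\,dx .
\end{equation}
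If $A\subset\{|f|>\lambda\}$, then $O\subset\{Nf>\lambda\}$. So \eqref{eq:2n} follows from \eqref{eq:compact} by inner regularity and integration in $\lambda$.

To prove \eqref{eq:compact}, we may replace $\mu$ by $\mu|_A$, so that $C_T\mu$ is bounded. Let $\epsilon>0$. By compactness, there is a finite family $\mathcal Q$ of cubes $(1+\epsilon)\overline{S(z)}$, $z\in A$, such that the shadow of each point of $A$ lies in one of them. With the notation of Lemma~\ref{lem:cover},
$$
  \mu(A)\le\int_A\int_{\{y\in G\,:\,S(z)\subset R_y\}}\frac{dy}{\ell(y)^n}\,d\mu(z)
  =\int_G\frac{\mu(T(R_y))}{\ell(y)^n}\,dy\le2^n\int_GC_T\mu\,dy .
$$
Now $G\subset\bigcup_{z\in A}(1+\epsilon)\overline{S(z)}$, and these compact sets decrease to $\bigcup_{z\in A}\overline{S(z)}$ as $\epsilon\to0$. No point of this last set is a density point of $\R^n\setminus O$, so it differs from $O$ by a null set. This proves \eqref{eq:compact}. The bounds $K_n\le2^n$ and $\|\Phi\mu\|_{p'}\le2^n\|C_T\mu\|_{p'}$ follow, the latter by \eqref{eq:exact}.

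(ii) For the lower bound on $K_n$, let $k:=\lfloor n/2\rfloor$ and
$$
  A:=\{1\}\times[0,L]^k\times\{0\}^{n-k}.
$$
Let $\mu$ be $k$-dimensional Lebesgue measure on $A$, and let $f=1_A$. Then $\iint f\,d\mu=L^k$ and $\|Nf\|_1=(L+1)^k$. The tent over a cube of sidelength $\ell$ has no mass if $\ell<1$, and has mass at most $(\ell-1)^k$ otherwise. Hence
$$
  \|C_T\mu\|_\infty\le\sup_{\ell\ge1}\frac{(\ell-1)^k}{\ell^n}=\frac{k^k(n-k)^{n-k}}{n^n}.
$$
Letting $L\to\infty$, we get $K_n\ge n^n/(k^k(n-k)^{n-k})$. For $n=2k$, this equals $2^n$. For $n=2k+1$, it equals
$$
  2^n(1-1/n)^{-k}(1+1/n)^{-k-1}\ge2^ne^{-1/n}.
$$

(iii) By \eqref{eq:tent}, $C_T\mu\le M(\Phi\mu)$, which gives the upper bound for $\|C_T\mu\|_{p'}$. To see that it is sharp, let $0\le\phi\in L_{p'}$. For each dyadic cube $Q$ of sidelength $2^{-j}$, place the mass $\int_Q\phi$ at the point whose shadow is the interior of $Q$. Call the resulting measure $\mu_j$. Then $\iint|f|\,d\mu_j\le\int Nf\,\phi$, so $\|\Phi\mu_j\|_{p'}\le\|\phi\|_{p'}$ by \eqref{eq:exact}.

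For any cube $R$, the tent over the concentric cube of sidelength $\ell(R)+2^{1-j}$ has $\mu_j$-mass at least $\int_R\phi$. Thus $\liminf_jC_T\mu_j\ge M\phi$. By Fatou's lemma, no constant smaller than $\|M\|_{L_{p'}\to L_{p'}}$ is admissible.
\end{proof}

\end{document}
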